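# Programmable bond disorder gives two-dimensional time crystals an optimal exponential lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how long a two-dimensional discrete time crystal is guaranteed to survive when it starts in a polarized or Néel product state and the drive carries an arbitrary local error of strength $\varepsilon$. For a kicked Ising drive with uniform couplings, the guaranteed lifetime is at most polynomial in $1/\varepsilon$, whatever the on-site disorder. If the couplings are programmed to take two values in the ratio $1:2$, the bulk magnetization keeps its period doubling for $\exp(c/\varepsilon)$ cycles. No choice of Ising couplings can guarantee more than $\exp(C/\varepsilon)$. The results hold in the thermodynamic limit and assume neither thermalization nor localization. The lower bounds also apply to a driven Heisenberg model with discrete disorder.

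## I. Introduction

A *discrete time crystal* responds to a periodic drive at a multiple of the driving period, and keeps doing so when the drive is perturbed [1, 2]. The first proposals relied on many-body localization to prevent heating. Beyond one dimension, localization is expected to be unstable [3], so the natural question becomes how long the oscillations last.

Kshetrimayum, Goihl, Kennes and Eisert [4] studied this question for a kicked Heisenberg model on the infinite square lattice with programmable discrete fields. Starting from polarized and Néel states, their tensor network simulations showed period doubling for some tens of cycles. They proposed programmable disorder as a means of reaching longer times. Later simulations and experiments have found similar oscillations in other two-dimensional models [5–7].

The rigorous theory does not yet account for such observations. A weakly perturbed drive has an effective Hamiltonian for exponentially long times [8–11]. Else, Bauer and Nayak [9] deduce time-crystalline order from this, on the *assumption* that the system thermalizes into a symmetry-broken state of that Hamiltonian. Unconditional lifetime bounds are known for specially dressed initial states [12–14] and for individual edge or corner spins [15, 16]. A bare product state, however, contains a finite density of excitations. In an infinite system these carry enough energy to reverse large domains. To our knowledge, no earlier result proves an exponential lifetime for the bulk magnetization of such a state in two dimensions against all weak local perturbations.

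In this work we show that the obstruction is real, and that programmable disorder removes it. There are three results.

(i) With uniform couplings and any on-site fields, a finite-range perturbation can destroy the order in polynomial time without any heating. The thermalization assumption therefore cannot simply be dropped.

(ii) Doubling the coupling along sparse line segments guarantees a lifetime $\exp(c/\varepsilon)$.

(iii) This is optimal, up to the constant in the exponent, among all Ising couplings.

Several ingredients are known. The effective Hamiltonian is built by the methods of Refs. [8–11]. The protection of a single spin by the parity of the domain-wall number goes back to Ref. [15]. Related modes occur at junctions between different couplings [17] and at sites of odd coordination [18]. The importance of disorder that survives the spin flip was stressed in Ref. [19]. What we add is a way to lock the *whole lattice* to a sparse set of protected spins, together with the two upper bounds.

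## II. Model

We consider spins-1/2 on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$ and $L$ even. For a bond $e=\{x,y\}$, the projector $n_e=(1-Z_xZ_y)/2$ detects a domain wall. One cycle of the drive is

$$
U=U_0\,\mathcal T e^{-i\int_0^1V(s)\,ds},\qquad
U_0=\Big(\prod_xX_xe^{-ih_xZ_x}\Big)\,e^{-i\sum_e\theta_en_e}. \tag{1}
$$

The fields $h_x$ and couplings $\theta_e$ are programmable. The error $V=\sum_SV_S$ is a sum of Hermitian terms, piecewise continuous in $s$ and supported on connected sets $S$. We measure such sums by

$$
\|V\|_\kappa=\sup_{s,x}\sum_{S\ni x}e^{\kappa|S|}\|V_S(s)\|. \tag{2}
$$

Fix $\kappa>0$ and an integer $k\ge1$. We call $V$ an *$\varepsilon$-perturbation* if $V=V_1+V_2$, where

- $\|V_1\|_\kappa\le\varepsilon$, and each term of $V_1$ connects only $Z$-configurations that differ in at most $k$ spins;
- $\|V_2\|_\kappa\le\varepsilon^2$, with no further restriction.

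This includes every $k$-local error of bounded range, and higher-order many-body tails. No symmetry or translation invariance is required.

The initial state $|\sigma\rangle$ is polarized, $\sigma_x=1$, or Néel, $\sigma_x=(-1)^{x_1+\dots+x_d}$. We follow the equal-space correlator of Ref. [4], normalized and averaged over sites:

$$
m(t)=\frac{(-1)^t}{|\Lambda|}\sum_x\langle\sigma|U^{-t}Z_xU^t\,Z_x|\sigma\rangle . \tag{3}
$$

Perfect period doubling means $m(t)=1$. The *guaranteed lifetime* $\tau(\varepsilon)$ of $U_0$ is the first integer $t$ at which some $\varepsilon$-perturbation gives $m(t)<1/2$.

Constants $c,C>0$ depend only on $d,k,\kappa$ and may change from line to line. All statements hold for every sufficiently large $L$, with a threshold that does not depend on $t$.

Two reductions simplify the proofs. Since $X_xe^{-ih_xZ_x}=e^{ih_xZ_x/2}X_xe^{-ih_xZ_x/2}$, an on-site rotation removes the fields. Flipping one sublattice maps the Néel state to the polarized state and $\theta_e$ to $-\theta_e$. Both maps preserve the class of perturbations. We may therefore take $h_x=0$ and $|\sigma\rangle=|{\uparrow}\rangle$, and we write $P=\prod_xX_x$.

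## III. Results

The lower bounds use a coupling slightly detuned from a rational multiple of $\pi$:

$$
\theta=\frac{\pi p}{q}+\mu,\qquad g:=q|\mu|\le c_0,\qquad 0<\varepsilon\le c_0|\mu| . \tag{4}
$$

Here $q>4dk$ is even, $p$ is coprime to $q$, and $c_0$ is a small constant. Given a small $\varepsilon$, the *standard choice* is $p=1$, $q=4dk+2$ and $\mu=\varepsilon/c_0$, which makes $g$ proportional to $\varepsilon$. Section IV shows that for fast drives (4) needs no tuning.

*Case (i): Uniform couplings with on-site disorder.*

**Theorem 1.** *Let $\theta_e=\theta$ on all bonds, and let the fields be arbitrary.*

*(a) Under (4), every $\varepsilon$-perturbation gives $m(t)\ge1-C(g+t|\mu|g^2)$. For the standard choice, $\tau(\varepsilon)\ge c\,\varepsilon^{-3}$.*

*(b) For $d=2$, every $\theta$ and every $\varepsilon\le c$,*
$$\tau(\varepsilon)\le C\varepsilon^{-10}.$$
*The perturbation that achieves this has a range independent of $\varepsilon$. It exactly conserves a dressed domain-wall number whose initial density is $O(\varepsilon^2)$.*

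The perturbation in (b) collects the dilute excitations of the initial state and spends their energy on the boundaries of large reversed domains. It is specially constructed. The theorem limits what can be guaranteed, and makes no claim about typical errors.

*Case (ii): Two programmed couplings.* Let $R\ge1$ be an integer, let $2R$ divide $L$, and call the sites of $M=(R\mathbb Z/L\mathbb Z)^d$ *marked*. For each marked $x$ with $x_1\in2R\mathbb Z$, draw the straight segment from $x$ to $x+(R,0,\dots,0)$. Put $w_e=2$ on the bonds of these segments and $w_e=1$ elsewhere. The marked sites are exactly those at which the weights have an odd sum.

**Theorem 2.** *Let $\theta_e=\theta w_e$ with $\theta$ as in (4), and let the fields be arbitrary. For every $\varepsilon$-perturbation and all $t\ge0$,*

$$
m(t)\ge1-C\big(g+R^dg^2+t\,e^{-cR}\big). \tag{5}
$$

In two dimensions, fix a small $\delta$ and take $R=\lfloor\delta/g\rfloor$. For small $g$, the amplitude then stays above $1-C\delta^2$ for $\exp(c\delta/g)$ cycles. With the standard choice,

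$$
\tau(\varepsilon)\ge\exp(c/\varepsilon)\qquad(d=2).
$$

For $d\ge3$, taking $R$ of order $g^{-2/d}$ gives $\tau(\varepsilon)\ge\exp(c\,\varepsilon^{-2/d})$.

The mechanism has two parts. A parity selection rule stops a marked spin from flipping unless the process reaches another marked site, at distance $R$. Meanwhile domain walls keep a density $O(g^2)$, so most cells of side $R$ contain none and must follow their marked spin. In two dimensions the largest admissible $R$ is of order $1/g$, which is also the exponent of the heating time.

*Case (iii): Arbitrary couplings.*

**Theorem 3.** *For $d=2$, any $\theta_e$ and $h_x$, and $\varepsilon\le c$, one has $\tau(\varepsilon)\le\exp(C/\varepsilon)$.*

The best guaranteed lifetime of a drive of the form (1) in two dimensions is thus $\exp(\Theta(1/\varepsilon))$, and two coupling values suffice to reach it.

## IV. Implementations in programmable quantum simulators

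The square-lattice drive of Ref. [4], with bond weights added, is

$$
U=e^{-i(\pi-\epsilon_0T)\sum_xS^x_x}\,e^{-iHT/2},\qquad
H=J\sum_{e=\{x,y\}}w_e\,\vec S_x\cdot\vec S_y+\sum_xh_xS^z_x . \tag{6}
$$

Here $T$ is the period and $\epsilon_0$ the flip error. We program the fields so that $|h_x-h_y|\ge\Delta$ on every bond, which is possible with any number of levels from two upwards. Set

$$
g_0=\max\{|J|T,\ |\epsilon_0/J|,\ 1/(\Delta T)\}.
$$

**Corollary.** *Let $g_0\le c$. For $w_e\equiv1$, the drive (6) satisfies $m(t)\ge1-C(g_0+t|J|Tg_0^3)$. With the weights of Case (ii), it satisfies*
$$m(t)\ge1-C(g_0+R^2g_0^2+te^{-cR}).$$

A fast drive, a small flip error and strong fields therefore give a lifetime $\exp(c/g_0)$, once a fraction $O(g_0)$ of the exchange constants is doubled. This is the kind of control that tunable couplers provide. Our constants are not optimized, and we make no claim at the particular parameter values simulated in Ref. [4].

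## V. Conclusion and outlook

We have proved that programmable disorder stabilizes a two-dimensional time crystal, started from the product states used in experiments, for an optimal exponential time. Within the drives (1), the disorder has to sit on the bonds, since on-site fields alone guarantee only a polynomial lifetime.

Three questions remain open. For uniform couplings, the exact power lies between $3$ and $10$ for the standard choice. For $d\ge3$, we do not know whether the exponent $2/d$ can be raised to $1$. Finally, Theorem 1(b) leaves open whether the particular errors present in the uniform Heisenberg model allow an exponential lifetime.

## Appendix

### A. Changes of frame

For sums of local terms $A$ and $B$, assign $[A_S,B_{S'}]$ to the set $S\cup S'$. This commutator vanishes unless the sets overlap. Using $|S|\le e^{\beta|S|}/(e\beta)$, we get for $\nu\ge0$ and $\beta>0$

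$$
\|[A,B]\|_\nu\le\frac4{e\beta}\|A\|_{\nu+\beta}\|B\|_{\nu+\beta}. \tag{7}
$$

Applying this $j$ times with $\beta/j$, and using $j!\ge(j/e)^j$, gives

$$
\frac1{j!}\|\mathrm{ad}_A^jB\|_\nu\le\Big(\frac{4\|A\|_{\nu+\beta}}\beta\Big)^j\|B\|_{\nu+\beta}. \tag{8}
$$

Suppose an evolution is generated by $D+E(s)$, and $dA/ds=E$. Multiplying the state by $e^{iA(s)}$ changes the generator to $D+\Xi(s)$, where

$$
\Xi=(\Gamma_1-1)D+\int_0^1(\Gamma_1-\Gamma_u)E\,du,\qquad\Gamma_u=e^{iu\,\mathrm{ad}_A}. \tag{9}
$$

If $\|A\|_{\nu+\beta}\le\beta/8$, summing (8) yields

$$
\|\Xi\|_\nu\le\frac8\beta\|A\|_{\nu+\beta}\big(\|D\|_{\nu+\beta}+2\|E\|_{\nu+\beta}\big). \tag{10}
$$

### B. The effective Hamiltonian

In Secs. B–D we assume (4), with $c_0$ small enough. Let $N=\sum_ew_en_e$, where $w_e\equiv1$ in the uniform case, and let $G=Pe^{-i\pi pN/q}$. Since $P$ commutes with $N$, $q$ is even and $p$ is odd,

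$$
G^2=e^{-2\pi ipN/q},\qquad G^q=(-1)^N,\qquad G^{2q}=1. \tag{11}
$$

Following Ref. [10], we use a stronger notion of support. Let $\mathcal A_S$ be the algebra of operators supported on $S$ that commute with $Z_x$ for every $x\in S$ having a neighbour outside $S$. These algebras increase with $S$. Elements of $\mathcal A_S$ commute with $n_e$ whenever $e\not\subset S$. Hence conjugation by $G$ or by $e^{iuN}$ preserves $\mathcal A_S$.

Any operator supported on $S$ belongs to $\mathcal A_{S^+}$, where $S^+$ is $S$ together with its neighbours. Reassigning the terms of $V$ in this way replaces $\kappa$ by $\nu_0=\kappa/(2d+1)$ and multiplies norms by at most $2d+1$.

**Lemma 1.** *Let $\nu=\nu_0/4$. There are a unitary $Y$ and sums $D$, $E(s)$ of Hermitian terms in the algebras $\mathcal A_S$ such that*

$$
U^t=Y^\dagger G^t\,\mathcal U(t)\,Y, \tag{12}
$$

*where $\mathcal U$ is the propagator of $D+E(s)$. Moreover:*

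1. *$\|[Y,Z_x]\|,\ \|[Y,n_e]\|\le Cg$, and $\|E\|_\nu\le Cg|\mu|e^{-c/g}$.*
2. *$D=\mu N+D'+D''$, with $\|D'\|_\nu\le C\varepsilon$ and $\|D''\|_\nu\le Cg|\mu|$.*
3. *Every term of $D'$ and $D''$ commutes with $G$ and has $S\ne\Lambda$. Every term of $D'$ also commutes with $N$.*

*Proof.* We have $U=G\,\mathcal Te^{-i\int_0^1H(s)ds}$ with
$$H(s)=\mu N+e^{-i\mu Ns}V(s)e^{i\mu Ns},\qquad \|H\|_{\nu_0}\le\lambda:=C|\mu|.$$
Extend $H$ term by term through $H(s+1)=G^\dagger H(s)G$, a property we call covariance. Then $H$ has period $2q$, and $U^t=G^t\,\mathcal Te^{-i\int_0^tH(s)ds}$.

Write $H=D_0+E_0(s)$, where $D_0$ is the mean over a period. Given $D_j$ and a zero-mean $E_j$, let $A_j$ be the zero-mean primitive of $E_j$, so that $\|A_j\|\le2q\|E_j\|$. Form $\Xi_j$ from (9). Add its mean to $D_j$ to obtain $D_{j+1}$, and call the remainder $E_{j+1}$. Each step preserves covariance, so each term of $D_j$ commutes with $G$.

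In the first step take $\beta=\nu_0/4$. By (10), $\|\Xi_0\|\le Cq\lambda^2\le Cg|\mu|$, which is at most $\lambda/8$ for small $g$.

In the next $n_*=\lfloor\nu_0/(4\beta)\rfloor\ge c/g$ steps take $\beta=256q\lambda$. Each norm is taken at the current decay rate, which never falls below $\nu_0/2$. As long as $\|D_j\|\le2\lambda$ and $\|E_j\|\le\lambda$, Eq. (10) gives $\|\Xi_j\|\le\|E_j\|/4$. Therefore
$$\|E_{j+1}\|\le\tfrac12\|E_j\|,\qquad\|D_{j+1}-D_j\|\le\tfrac14\|E_j\|,$$
and both conditions persist. The final $D$ and $E$ satisfy
$$\|D-D_0\|\le Cg|\mu|,\qquad \|E\|\le Cg|\mu|2^{-n_*},\qquad \sum_j\|A_j\|\le Cg.$$

Put $Y(s)=e^{iA_{n_*}(s)}\cdots e^{iA_0(s)}$ and $Y=Y(0)$. Covariance gives $Y(t)=G^{-t}YG^t$ at integer $t$, which proves (12). The commutator bounds follow from $\|[Y,O]\|\le\sum_j\|[A_j(0),O]\|$.

Let $D'$ be the contribution of $V_1$ to $D_0$, and let $D''=D-\mu N-D'$. Since $\varepsilon^2\le g|\mu|$, item 2 holds. A term of $D'$ is a sum of components that change $N$ by integers $j$ with $|j|\le4dk<q$. Conjugation by $G^2$ multiplies such a component by $e^{\pm2\pi ipj/q}$. As the term commutes with $G$, only $j=0$ survives.

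Finally, the term of $D$ with $S=\Lambda$ has $\nu$-norm at most $2\lambda e^{-\nu|\Lambda|}$. For large $L$ we move it into $E$. ∎

### C. Domain walls stay dilute

Let $\Pi_S$ project onto the states in which all spins of $S$ are parallel, and let $Q_S=1-\Pi_S$. Since $S$ is connected, $Q_S\le\sum_{e\subset S}n_e$.

Consider a term $B$ of $D'$ or $D''$ assigned to $S$. Because $S\neq\Lambda$, it commutes with some $Z_x$ with $x\in S$. So it has no matrix element between the all-up and all-down configurations of $S$. Its two diagonal elements agree, because it commutes with $G$. Thus

$$
\Pi_SB\Pi_S=b\,\Pi_S,\qquad b=\langle{\uparrow}|B|{\uparrow}\rangle. \tag{13}
$$

A term of $D'$ commutes with $N$ and with every $n_e$ for $e\not\subset S$. It therefore commutes with $\sum_{e\subset S}w_en_e$, and hence with the projector $\Pi_S$ onto its kernel.

It follows that, in any state and for any $x\in S$,

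$$
|\langle B-b\rangle|,\ |\langle[B,Z_x]\rangle|\le4\|B\|\big(\langle Q_S\rangle+\langle Q_S\rangle^{1/2}\big), \tag{14}
$$

where the square root is absent for terms of $D'$. To sum these bounds we use, for any $K>0$ and any sum $\Phi$ of local terms,

$$
\langle Q_S\rangle^{1/2}\le\frac{\langle Q_S\rangle}{Kg}+Kg,\qquad
\sum_S|S|\,\|\Phi_S\|\,Q_S\le C\|\Phi\|_\nu N,\qquad
\sum_S|S|\,\|\Phi_S\|\le\|\Phi\|_\nu|\Lambda| . \tag{15}
$$

**Lemma 2.** *In the state $\phi_t=\mathcal U(t)Y|{\uparrow}\rangle$, and at integer $t$ also in the state $U^t|{\uparrow}\rangle$,*

$$
\langle N\rangle/|\Lambda|\le C\big(g^2+t\,g|\mu|e^{-c/g}\big). \tag{16}
$$

*Proof.* Let $\mathcal E=\langle{\uparrow}|D|{\uparrow}\rangle$. By (14) and (15), every state satisfies
$$|\langle D\rangle-\mathcal E-\mu\langle N\rangle|\le C\big(\varepsilon+g|\mu|+|\mu|/K\big)\langle N\rangle+CKg^2|\mu||\Lambda|.$$
Choose $K$ large and then $c_0$ small, so that the coefficient of $\langle N\rangle$ on the right is at most $|\mu|/2$. Comparing times $0$ and $t$ gives
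$$\langle N\rangle_{\phi_t}\le3\langle N\rangle_{\phi_0}+\frac2{|\mu|}\big|\langle D\rangle_{\phi_t}-\langle D\rangle_{\phi_0}\big|+Cg^2|\Lambda|.$$

Since $n_e|{\uparrow}\rangle=0$, we have $\|n_e\phi_0\|\le\|[n_e,Y]\|\le Cg$. So the first term is at most $Cg^2|\Lambda|$. By (7), $\langle D\rangle$ changes at a rate of at most
$$\|[E,D]\|\le C|\Lambda|\,g\mu^2e^{-c/g}.$$
This proves (16) for $\phi_t$. The second claim follows from $\|n_eU^t|{\uparrow}\rangle\|\le\|n_e\phi_t\|+Cg$, which holds by (12) because $G$ commutes with $n_e$. ∎

### D. Proofs of Theorem 2 and Theorem 1(a)

*Theorem 2.* We may assume $R^dg^2\le1$, since (5) is otherwise trivial. Then $R\le1/g$.

The factor $(-1)^{w_en_e}$ equals $Z_xZ_y$ on bonds of weight one and $1$ on bonds of weight two. By (11) and the choice of weights,
$$G^q=\prod_{x\in M}Z_x.$$
Every term of $D$ commutes with this product. A connected set of at most $R$ sites contains at most one marked site, so a term on such a set commutes with each marked $Z_x$ separately. Hence, for $x\in M$,
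$$\|[D+E(s),Z_x]\|\le2e^{-\nu R}\|D\|_\nu+2\|E\|_\nu\le Ce^{-cR}.$$
Together with (12) and $G^\dagger Z_xG=-Z_x$, this gives

$$
\|U^{-t}Z_xU^t-(-1)^tZ_x\|\le C(g+te^{-cR}),\qquad x\in M. \tag{17}
$$

Partition $\Lambda$ into the cells $K_x=x+\{0,\dots,R-1\}^d$ with $x\in M$. In a cell with no domain wall all spins agree. So for $y\in K_x$ and either sign,
$$\pm Z_y\ge\pm Z_x-2\sum_{e\subset K_x}n_e .$$
Choose the sign $(-1)^t$, take expectations in $U^t|{\uparrow}\rangle$ and average over $y$. With (17) we find
$$m(t)\ge1-C(g+te^{-cR})-2R^d\langle N\rangle/|\Lambda| .$$
Inserting (16) and using $R^dg|\mu|\le R^dg^2\le1$ proves (5). ∎

*Theorem 1(a).* We may assume $t|\mu|g^2\le1$. Then (16) gives $\langle N\rangle_{\phi_s}\le Cg^2|\Lambda|$ for all $s\le t$. By (14) and (15) with $K=1$,
$$\Big|\frac d{ds}\sum_x\langle Z_x\rangle_{\phi_s}\Big|\le C|\mu|\langle N\rangle_{\phi_s}+C\big(|\mu|g^2+\|E\|_\nu\big)|\Lambda|\le C|\mu|g^2|\Lambda| .$$
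By Lemma 1, $m(t)$ differs from $|\Lambda|^{-1}\sum_x\langle Z_x\rangle_{\phi_t}$ by at most $Cg$. Integrating from $0$ to $t$ gives the claim. ∎

### E. Reversing domains without heating: proof of Theorem 1(b)

Here $d=2$ and $N=\sum_en_e$. The construction uses Feynman's clock [20] with the perfect-transfer amplitudes of Ref. [21].

*Form of the perturbation.* Let $a=c\varepsilon$ and $Y=\prod_{x\in\Sigma}e^{-iaX_x}$, for a set $\Sigma$ chosen below. We will build a finite-range Hamiltonian $H$ with $\|H\|_\kappa\le C$ that commutes with $P$ and $N$. For $0<\eta\le c\varepsilon^2$, set

$$
U=Y^\dagger U_0e^{-i\eta H}Y=U_0\,(U_0^\dagger Y^\dagger U_0)\,e^{-i\eta H}\,Y. \tag{18}
$$

Run the last three factors for a third of the cycle each. The two rotations are generated by terms that flip one spin and act on at most five sites, so they go into $V_1$. The term $3\eta H$ goes into $V_2$. This is an $\varepsilon$-perturbation, and $U$ conserves $Y^\dagger NY$, whose initial density is $O(a^2)$.

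Since $H$ commutes with $U_0$ and $\|YZ_xY^\dagger-Z_x\|\le2a$,

$$
m(t)\le2a+\frac1{|\Lambda|}\sum_x\langle Z_x\rangle_{e^{-i\eta tH}Y|\uparrow\rangle}. \tag{19}
$$

*Tiles and tokens.* Divide the lattice into $b\times b$ tiles with $b=32$. In a tile with coordinates $1,\dots,b$, call the 225 sites with both coordinates in $\{2,4,\dots,30\}$ *slots*. The neighbours of a slot lie in the same tile and are not slots. A down slot with up neighbours is a *token*, and contributes $4$ to $N$. In each tile we designate one *clock* slot and $r=2b+2=66$ slots of each of three further kinds: *sources*, *carriers* and *records*.

*The path.* Let $W=\lceil C_1a^{-4}\rceil$ with $C_1$ large, and let $\ell=20W$. In tile coordinates, a *block* consists of a *target* $\{1\le i,j\le\ell\}$ and a *reservoir* $\{0\le i\le\ell,\ -W<j\le0\}$.

A path starts at $(0,0)$ and descends column $0$. Then, for $i=1,3,\dots,\ell-1$ in turn, it

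1. enters the bottom of column $i$ and climbs to $(i,i)$;
2. runs left to $(1,i)$, steps up, and runs right to $(i+1,i+1)$;
3. descends column $i+1$ to the bottom of the reservoir.

It visits every tile of the block once. Label the tiles $A_0,\dots,A_n$ in this order, so that $n\le Ca^{-8}$. A token called the *head* will move along their clock slots.

Let $W_0=\lfloor1/\sin^2a\rfloor\le W$. The set $\Sigma$ consists of the clock slots of $A_0,\dots,A_{W_0-1}$ and the source slots of the odd reservoir columns.

*Collecting tokens.* On entering an even reservoir column, and while inside it, the head only moves. On entering a tile of an odd reservoir column, it swaps the carriers forward from the previous tile of that column, if there is one. It then applies to each of the $r$ carrier–source pairs the gate
$$\exp\!\big[-i\gamma\,(\sigma^+\otimes\sigma^-+\sigma^-\otimes\sigma^+)\big],\qquad\gamma=\frac{\pi}{W\sin2a}.$$

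Each carrier starts up and meets $W$ fresh sources in the state $e^{-iaX}|{\uparrow}\rangle$. To first order in $\gamma$, one encounter rotates its Bloch vector through $\gamma\sin2a=\pi/W$ about a fixed transverse axis. The error in trace norm is at most $C\gamma^2$. After $W$ encounters, the carrier therefore holds a token except with probability at most $CW\gamma^2\le C/(a^2W)$. The $r$ carriers are independent.

In the top tile of the reservoir column we apply one further gate, a permutation of the carrier and record configurations. When all records are empty, it acts as follows. If all carriers are full, it does nothing. If only carrier $j$ is empty, it moves the $2b+1$ tokens to the first $2b$ carriers and record $j$. These assignments are injective and conserve the number of tokens, so they extend to a number-conserving permutation.

Afterwards the first $2b$ carriers are full, except with probability at most $C/(a^2W)^2$. Call this event *success*. The next step swaps these $2b$ carriers into the target tile $(i,1)$ and leaves all other tokens behind.

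*Spending tokens.* Whenever the head leaves a target tile, that tile is turned entirely down. The carried tokens move on with the head, except for those that pay for the increase in perimeter.

The reversed region is always connected and meets each row and column in an interval. Its perimeter therefore equals that of its bounding box. A step increases the perimeter by $0$, $2b$ or $4b$, and so consumes $0$, $b/2$ or $b$ tokens. Between two visits to the reservoir the perimeter grows by $8b$, which uses exactly the $2b$ tokens collected.

*The Hamiltonian.* Define an operator $T_j$ for the step from $A_{j-1}$ to $A_j$.

- If $A_{j-1}$ is in the reservoir, $T_j$ projects all non-slot spins of the two tiles onto up, moves a token from the first clock slot to the second, and applies the gates described above.
- If $A_{j-1}$ is in the target, $T_j=|\mathcal C'\rangle\langle\mathcal C|$. Here $\mathcal C$ and $\mathcal C'$ are the intended configurations before and after the step, on the two tiles and the sites adjacent to them. Those adjacent sites are not slots, so their values are determined by $j$ and do not change in the step.

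In both cases $T_j$ is a partial isometry of bounded range that commutes with $N$. Put

$$
H=\sum_{j=1}^n\frac{\sqrt{j(n+1-j)}}{n}\,\big(T_j+PT_jP+\text{h.c.}\big). \tag{20}
$$

This commutes with $P$ and $N$, and $\|H\|_\kappa\le C$.

*The evolution.* For an odd reservoir column, let $\xi$ be the state of its non-clock slots in $Y|{\uparrow}\rangle$. Let $\mathcal G$ be the product of the gates within that column, and $Q$ the projector onto success. Let $\chi$ be the normalization of $\mathcal G^\dagger Q\mathcal G\xi$. Then $|\langle\chi|\xi\rangle|^2$ is the probability of success.

Let $\Psi_0$ have the head on $A_0$, the state $\chi$ in each odd reservoir column, and all other spins up. By construction, each $\Psi_j=T_j\Psi_{j-1}$ is a unit vector, and $T_j^\dagger\Psi_j=\Psi_{j-1}$.

The operator $T_j$ requires the clock slot of $A_{j-1}$ to be down with four up neighbours. Among these states, this holds only in $\Psi_{j-1}$. Likewise, $T_j^\dagger$ annihilates all of them except $\Psi_j$. The terms $PT_jP$ and their adjoints require an up clock slot with four down neighbours, which never occurs.

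On the span of the orthonormal states $\Psi_j$, therefore, $H$ acts as $2S^x/n$ for a spin $n/2$. When $\eta t=\pi n/2$, the evolution maps each $\Psi_j$ to $\Psi_{n-j}$ up to a phase. We can arrange this with $\eta\le c\varepsilon^2$ and an integer $t\le Cn/\varepsilon^2\le C\varepsilon^{-10}$.

Now let $\Phi=W_0^{-1/2}\sum_{j<W_0}\Psi_j$. There are $\ell/2$ odd columns, so within the block
$$|\langle\Phi|Y|{\uparrow}\rangle|^2\ge W_0\sin^2\!a\,(\cos a)^{2(W_0-1)}\Big(1-\frac{C\ell}{a^4W^2}\Big).$$
The factor before the bracket tends to $1/e$ as $a\to0$. For large $C_1$ the bracket is at least $0.99$. So the overlap is at least $0.36$ for small $\varepsilon$.

At time $t$, the state $\Phi$ has evolved into a superposition of the last $W_0$ states $\Psi_j$, in all of which the whole target is down. Hence, in $e^{-i\eta tH}Y|{\uparrow}\rangle$, the target is reversed with probability at least $0.36$.

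Finally, pack the torus with blocks separated by one tile, and add their Hamiltonians. These have disjoint supports. For large $L$ the targets cover at least $90\%$ of the sites. By (19),
$$m(t)\le2a+1-2(0.9)(0.36)<\tfrac12. \qquad ∎$$

### F. Proof of Theorem 3

Let $\ell=\lceil C/\varepsilon\rceil$. Pack the torus with rectangles $B$ of $9\times\ell$ sites, separated by corridors of width one. For large $L$ they cover a fraction $f\ge0.8$ of the sites. Their sets $\partial B$ of outgoing bonds are disjoint, and each has at least $2\ell$ elements. We can thus choose $|\delta_e|\le\pi/(2\ell)$ on these bonds, and $\delta_e=0$ elsewhere, so that
$$\sum_{e\in\partial B}(\theta_e+\delta_e)\in2\pi\mathbb Z\qquad\text{for every }B.$$

Let $F_B=\prod_{x\in B}X_x$ and $\eta=\varepsilon^2e^{-9\kappa\ell}/2$. Apply $V_2=2\eta\sum_BF_B$ in the first half of the cycle and $V_1=2\sum_e\delta_en_e$ in the second. This is an $\varepsilon$-perturbation, and
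$$U=P\,e^{-i\sum_e(\theta_e+\delta_e)n_e}\,e^{-i\eta\sum_BF_B}.$$

The operator $P$ commutes with the other two factors. The middle factor equals $1$ on every configuration obtained from $|{\uparrow}\rangle$ by reversing whole rectangles. Hence
$$m(t)=1-f+f\cos2\eta t.$$
At $t=\lceil\pi/(4\eta)\rceil\le e^{C/\varepsilon}$, this is at most $0.2$. ∎

### G. Proof of the Corollary

Let $\theta=-JT/4$ and $\zeta=|\theta|g_0$. Rescale the interaction step of (6) to unit time and pass to the interaction picture of the fields. Up to a constant, its generator becomes $\theta N+F(s)$. Here $F$ is a sum of flip-flop terms of size $O(|\theta|)$ that oscillate at frequencies of at least $\Delta T/2$. The primitive $A(s)=\int_0^sF$ therefore has norm at most $C|\theta|/(\Delta T)\le C\zeta$, at any fixed decay rate.

Apply (9) with $D=\theta N$ and $E=F$. The first-order part of $\Xi$ is $i[A,\theta N+F/2]$, which has norm at most $C\zeta$. Its terms act on at most three sites and conserve the total $S^z$, so they flip at most two spins. By (8), the rest of $\Xi$ has norm at most $C\zeta^2$. Up to a phase,
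$$U=P\,e^{i\epsilon_0T\sum_xS^x_x}\,e^{-i\frac T2\sum_xh_xS^z_x}\,e^{-iA(1)}\,\mathcal Te^{-i\int_0^1(\theta N+\Xi(s))ds},$$
and $|\epsilon_0|T\le4\zeta$.

Move the field factor and $e^{-i\theta N}$ to the left, next to $P$. The resulting conjugations enlarge supports by at most one layer and do not change which spins a term flips. Running the three remaining factors one after another gives the form (1), with $\theta_e=\theta w_e$, $k=2$ and $\varepsilon=C\zeta$.

It remains to check (4). Let $\mu_0=C_2\zeta$, with $C_2$ large enough that $\mu_0\ge\varepsilon/c_0$ and $\mu_0\ge\theta^2$. For small $g_0$ we have $\mu_0\le|\theta|/4$. The numbers $\pi/q$ with $q$ even that lie below $|\theta|$ are spaced by less than $\theta^2$. So some even $q$ satisfies
$$\mu_0\le|\theta|-\pi/q\le2\mu_0.$$
Then $\pi/|\theta|\le q\le2\pi/|\theta|$, and in particular $q>16$. With $p=\operatorname{sgn}\theta$, condition (4) holds with $g\le Cg_0$ and $|\mu|\le C|J|Tg_0$. Theorems 1(a) and 2 now give the two bounds. ∎

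## References

[1] V. Khemani, A. Lazarides, R. Moessner and S. L. Sondhi, Phys. Rev. Lett. **116**, 250401 (2016).

[2] D. V. Else, B. Bauer and C. Nayak, Phys. Rev. Lett. **117**, 090402 (2016).

[3] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[4] A. Kshetrimayum, M. Goihl, D. M. Kennes and J. Eisert, *Quantum time crystals with programmable disorder in higher dimensions*, arXiv:2004.07267.

[5] A. Santini, G. E. Santoro and M. Collura, *Clean two-dimensional Floquet time-crystal*, arXiv:2205.04865.

[6] K. Shinjo, K. Seki, T. Shirakawa, R.-Y. Sun and S. Yunoki, *Unveiling clean two-dimensional discrete time crystals on a digital quantum computer*, arXiv:2403.16718.

[7] E. D. Switzer et al., *Realization of two-dimensional discrete time crystals with anisotropic Heisenberg coupling*, Nat. Commun. **17**, 605 (2026).

[8] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

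[9] D. V. Else, B. Bauer and C. Nayak, Phys. Rev. X **7**, 011026 (2017).

[10] W. De Roeck and V. Verreet, *Very slow heating for weakly driven quantum many-body systems*, arXiv:1911.01998.

[11] M. Gallone, *On exponentially long prethermalization timescales in isolated quantum systems*, arXiv:2604.13781.

[12] C. Yin and A. Lucas, *Prethermalization and the local robustness of gapped systems*, arXiv:2209.11242.

[13] C. Yin, F. M. Surace and A. Lucas, *Theory of metastable states in many-body quantum systems*, arXiv:2408.05261.

[14] C. Yin and A. Lucas, *Robust symmetry breaking in gapless quantum magnets*, arXiv:2603.13212.

[15] D. V. Else, P. Fendley, J. Kemp and C. Nayak, *Prethermal strong zero modes and topological qubits*, arXiv:1704.08703.

[16] S. Jiang, D. Yuan, W. Jiang, D.-L. Deng and F. Machado, *Prethermal time-crystalline corner modes*, arXiv:2406.01686.

[17] C. T. Olund, N. Y. Yao and J. Kemp, *Boundary strong zero modes*, arXiv:2305.16382.

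[18] K. Shinjo, K. Seki and S. Yunoki, *Noise-stabilized discrete time crystals on digital quantum processors*, arXiv:2510.13577.

[19] M. Ippoliti, K. Kechedzhi, R. Moessner, S. L. Sondhi and V. Khemani, PRX Quantum **2**, 030346 (2021).

[20] R. P. Feynman, Found. Phys. **16**, 507 (1986).

[21] M. Christandl, N. Datta, A. Ekert and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).
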